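\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cV{{\mathcal V}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\vx}{v_{\rm x}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Non-existence of the optimized effective potential\\ for molecules with a nodal plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The optimized effective potential (OEP) is the local potential whose ground-state Slater determinant has the lowest Hartree-Fock energy. It defines the exact exchange potential of Kohn-Sham theory, and its existence has been an open question. We consider potentials that vanish at infinity in local mean, and systems whose highest occupied orbital is odd with respect to a mirror plane. We prove that (i) under non-degeneracy assumptions which are automatic for two orbitals, any solution of the OEP equation grows exponentially, (ii) the self-consistent exact-exchange equations therefore have no solution of this type, and (iii) for the helium dimer and the triplet hydrogen molecule at large bond length, the OEP energy has no minimizer among mirror-symmetric potentials. Hence the OEP problem is not well posed in this class, and the bounded ridge usually attributed to the exchange potential on nodal planes does not solve the exact equation.
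\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Most electronic structure calculations replace the many-electron Schr\"odinger equation by equations for independent particles. In Hartree-Fock theory, these particles feel a non-local exchange operator. In Kohn-Sham density functional theory, they all move in one multiplicative potential. The link between the two descriptions is the {\it optimized effective potential} (OEP), proposed by Sharp and Horton~\cite{SH} and first computed for atoms by Talman and Shadwick~\cite{TS}. It is obtained by minimizing the Hartree-Fock energy over the ground states of all Schr\"odinger operators $-\Delta+v$.

The Euler-Lagrange equation of this problem is called the OEP equation. It also characterizes the derivative $\vx$ of the exchange energy with respect to the density, that is, the {\it exact exchange potential}~\cite{SGP,GL}. For this reason it is the basis of Kohn-Sham theory with orbital-dependent functionals; see the review~\cite{KK}.

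The existence of the OEP has remained undecided. Ben-Haj-Yedder, Canc\`es and Le Bris~\cite{BCL} introduced a weak formulation from which the potential is eliminated, and proved that it is well posed in a simple case. Canc\`es, Stoltz, Scuseria, Staroverov and Davidson~\cite{CSSSD} derived the OEP equation rigorously. They left open whether an actual potential can be recovered from a weak solution.

Systems whose highest occupied orbital (HOMO) has a nodal plane have received particular attention. Della Sala and G\"orling~\cite{DSG} and K\"ummel and Perdew~\cite{KP} argued that $\vx$ then tends to a non-zero constant along the plane, and behaves as $-1/|x|$ elsewhere. The potential would thus be bounded, with a thin ridge. The behavior of the fully correlated Kohn-Sham potential on such planes is debated~\cite{WAY,GGB}, and divergences occur for some semilocal approximations~\cite{AAK}. Obstructions to existence have been found in two neighboring problems, namely the OEP equation for second-order correlation~\cite{EJF} and the Kohn-Sham representation of interacting densities~\cite{CDG,OAI}. To our knowledge, none was known for exact exchange.

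We show that a nodal plane is such an obstruction. The exchange operator transfers the slow decay of the HOMO to the lower orbitals, as Handy, Marron and Silverstone observed in Hartree-Fock theory~\cite{HMS}. We prove that the resulting tail does not vanish on the nodal plane, although its source does. The OEP equation requires this tail to be cancelled on the plane, and no bounded potential can cancel it.

Section~\ref{sec:formalism} defines the OEP minimization problem and the OEP equation. Section~\ref{sec:main} contains the assumptions and the results:
\begin{enumerate}
\item Theorem~\ref{thm:equation} gives the exact decay rate of the residual of the OEP equation along the nodal plane. It follows that any solution $\vx$ grows exponentially;
\item Corollary~\ref{cor:scf} excludes self-consistent solutions. For two occupied orbitals, it only requires that the potential be even and the HOMO odd;
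\item Theorem~\ref{thm:dimers} exhibits neutral molecules for which the OEP energy has no symmetric minimizer, and hence no unique minimizer.
\end{enumerate}
The two ingredients of the argument are presented next: estimates at infinity in Section~\ref{sec:decay}, and the sign of the exchange field in Section~\ref{sec:field}. All proofs are gathered in Section~\ref{sec:proofs}. Appendix~\ref{sec:notation} lists the notation.

\section{The OEP formalism}
\label{sec:formalism}

\subsection{Local potentials and their ground states}

All functions are real-valued. We use units in which the kinetic energy operator is $-\Delta$ and the Coulomb interaction is $1/|x|$. For $f\in L^2_{\rm loc}(\R^3)$, set
\begin{equation}\label{eq:beta}
\|f\|_*:=\sup_{x\in\R^3}\|f\|_{L^2(B(x,1))},\qquad
\beta(f):=\limsup_{|x|\to\infty}\frac{\log\|f\|_{L^2(B(x,1))}}{|x|}.
\end{equation}
We call $\beta(f)\in[-\infty,+\infty]$ the growth exponent of $f$. It is non-positive if $f\in L^2+L^\infty$, or if $f$ is polynomially bounded. The potentials are taken in
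\begin{equation}\label{eq:V}
\cV:=\Big\{v\in L^2_{\rm loc}(\R^3)\;\Big|\;\lim_{|x|\to\infty}\|v\|_{L^2(B(x,1))}=0\Big\}.
\end{equation}
This space contains the usual class $L^2+L^\infty_\varepsilon$, and in particular the Coulomb potentials. It also contains bounded ridges of any height whose width tends to zero at infinity. Choosing $0$ as the limit merely fixes the additive constant.

Sobolev's inequalities on unit cubes give
\begin{equation}\label{eq:sobolev}
\|ug\|_{L^2}\le C\|u\|_*\|g\|_{H^2},\qquad \int|u|g^2\le C\|u\|_*\|g\|_{H^1}^2.
\end{equation}
Hence any $v\in\cV$ is relatively compact with respect to $-\Delta$, and $h:=-\Delta+v$ is self-adjoint on $H^2(\R^3)$ with essential spectrum $[0,\infty)$. We denote its min-max levels by $\varepsilon_1\le\varepsilon_2\le\cdots\le0$. For $N$ occupied orbitals, the set of admissible potentials is
\begin{equation}\label{eq:VN}
\cV_N:=\{v\in\cV\;|\;\varepsilon_N<\varepsilon_{N+1}\}.
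\end{equation}
For $v\in\cV_N$, we choose orthonormal eigenfunctions $h\varphi_i=\varepsilon_i\varphi_i$, $1\le i\le N$, and define
\begin{equation}\label{eq:orbitals}
\kappa_i:=\sqrt{-\varepsilon_i},\qquad \gamma=\gamma_v:=\sum_{i=1}^N|\varphi_i\rangle\langle\varphi_i|,\qquad \rho:=\sum_{i=1}^N\varphi_i^2.
\end{equation}
Functions in $H^2(\R^3)$ are identified with their bounded continuous representatives. Recall that $\varepsilon_1$ is simple and that one can take $\varphi_1>0$ everywhere~\cite{Simon}.

\subsection{The OEP minimization problem}

Let $V(x)=-\sum_k Z_k|x-R_k|^{-1}$ be the potential of finitely many nuclei. Each orbital carries $\nu$ electrons, where $\nu=2$ for closed shells and $\nu=1$ for fully spin-polarized systems. The Hartree-Fock energy of the ground state of $h$ is
\begin{equation}\label{eq:energy}
\cE(v):=\nu\,\Tr\big((-\Delta+V)\gamma\big)+\frac{\nu^2}{2}\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy+\cE_{\rm x}(v),
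\end{equation}
with the exchange energy
$$
\cE_{\rm x}(v):=-\frac\nu2\iint\frac{\gamma(x,y)^2}{|x-y|}\,dx\,dy.
$$
An optimized effective potential is a minimizer of
\begin{equation}\label{eq:OEPmin}
\boxed{\inf_{v\in\cV_N}\cE(v)\quad\mbox{(OEP problem).}}
\end{equation}
When the molecule has symmetries, it is customary to impose them on $v$.

\subsection{The OEP equation}

Fix $v\in\cV_N$. The exchange operator $K$ has kernel $\gamma(x,y)/|x-y|$, so that
\begin{equation}\label{eq:W}
K\varphi_i=\sum_{j=1}^NW_{ij}\varphi_j,\qquad W_{ij}:=(\varphi_i\varphi_j)*|\cdot|^{-1}\in L^\infty(\R^3).
\end{equation}
A {\it trial exchange potential} is a function $\vx\in L^2_{\rm loc}$ such that $\vx\varphi_i\in L^2$ for all $i\le N$. It need not be bounded or belong to $\cV$. Following~\cite{KLI,KP}, we associate with it the orbital shifts $\psi_i\in H^2$, defined by
\begin{equation}\label{eq:shift}
(h-\varepsilon_i)\psi_i=(1-\gamma)(K+\vx)\varphi_i,\qquad\gamma\psi_i=0.
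\end{equation}
They exist and are unique because $\varepsilon_N<\varepsilon_{N+1}$. The OEP equation for the unknown $\vx$ is
\begin{equation}\label{eq:OEP}
\boxed{S[\vx]:=\sum_{i=1}^N\varphi_i\psi_i=0\quad\mbox{(OEP equation).}}
\end{equation}
The residual $S[\vx]$ is a continuous function, and it depends affinely on $\vx$. The equation has two meanings, both contained in the following known computation (see~\cite{GL,CSSSD}).

\begin{lemma}[First variations]\label{lem:EL}
Let $v\in\cV_N$ and $w\in C^\infty_c(\R^3)$. Denote by a dot the derivative at $t=0$ along the path $t\mapsto v+tw$.
\begin{enumerate}
\item For any trial exchange potential, $\dot\cE_{\rm x}=\nu\int\vx\dot\rho+2\nu\int wS[\vx]$.
\item For the particular choice
\begin{equation}\label{eq:scf}
\vx=v-V-\nu\rho*|\cdot|^{-1},
\end{equation}
one has $\dot\cE=2\nu\int wS[\vx]$.
\end{enumerate}
\end{lemma}

For a given $v$, equation~\eqref{eq:OEP} thus says that $\vx$ is the derivative of the exchange energy with respect to the electron density $\nu\rho$. Together, \eqref{eq:OEP} and~\eqref{eq:scf} form the self-consistent exact-exchange equations. They say that $v$ is a critical point of $\cE$.

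\section{Main results}
\label{sec:main}

Let $P:=\{x_3=0\}$ and $\bar f(x):=f(x_1,x_2,-x_3)$. Unless another variable is specified, {\it even} and {\it odd} refer to this reflection. We take $N\ge2$ and start with the symmetry assumption.
\begin{description}
\item[(A1)] The potential $v\in\cV_N$ is even.
\end{description}
We then choose each $\varphi_i$ even or odd. Since $\varphi_1$ is even, there is a largest index $m\le N$ such that $\varphi_m$ is even. The next assumption makes $P$ a nodal plane of the HOMO.
\begin{description}
\item[(A2)] The orbital $\varphi_N$ is odd and $\varepsilon_{N-1}<\varepsilon_N$. Moreover, $\varepsilon_i<\varepsilon_m$ for every even orbital $\varphi_i$ with $i<m$.
\end{description}
In particular, $\kappa_m>\kappa_N$. We also need the orbitals $\varphi_m$ and $\varphi_N$ to be coupled at long range.
\begin{description}
\item[(A3)] There is a harmonic polynomial $p$ such that $\int p\,\varphi_m\varphi_N\ne0$.
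\end{description}
A non-zero transition dipole moment is enough. The last assumption asks for one direction in $P$ that stays away from the other nodal surfaces of these two orbitals. We call {\it sector} a set of the form
\begin{equation}\label{eq:sector}
\Gamma=\{x\in\R^3\;|\;|x|>R,\ x\cdot\omega>|x|\cos\theta\},
\end{equation}
where $R>0$, $0<\theta<\pi/3$, and the axis $\omega$ is a unit vector of $P$.
\begin{description}
\item[(A4)] There is a sector $\Gamma$ such that $\varphi_m$ has no zero in $\Gamma$ and $\varphi_N$ has no zero in $\Gamma\setminus P$.
\end{description}

Assumptions (A3) and (A4) can sometimes be read off the symmetry labels of the orbitals.

\begin{proposition}[A criterion for (A3)-(A4)]\label{prop:criterion}
Assume (A1)-(A2), and let $v$ be even in each variable $x_k$, $k\in J$, where $3\in J\subset\{1,2,3\}$. Suppose that each of $\varphi_m$ and $\varphi_N$ is the lowest eigenfunction of $h$ having its parities in these variables. Then (A3)-(A4) hold.

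In particular, if $N=2$, (A1) holds and $\varphi_2$ is odd, then (A2)-(A4) hold.
\end{proposition}

The criterion covers the configuration $1\sigma_g\,1\sigma_u$ of a homonuclear dimer at every bond length. It also covers the standard level ordering of ethylene, whose two highest occupied orbitals are $1b_{3g}$ and $1b_{3u}$.

Our first theorem concerns the OEP equation for a given Kohn-Sham system.

\begin{theorem}[The OEP equation has no bounded solution]\label{thm:equation}
Under Assumptions (A1)-(A4), there is a unit vector $\omega\in P$ such that every trial exchange potential with $\beta(\vx)<\kappa_m-\kappa_N$ satisfies
\begin{equation}\label{eq:rate}
\lim_{s\to+\infty}\frac1s\log\big|S[\vx](s\omega)\big|=-(\kappa_m+\kappa_N).
\end{equation}
Consequently, any solution of the OEP equation~\eqref{eq:OEP} satisfies
$$
\beta(\vx)\ge\kappa_m-\kappa_N>0.
$$
In particular, there is no solution in $L^2+L^\infty$, and none of polynomial growth.
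\end{theorem}

\begin{corollary}[No self-consistent solution]\label{cor:scf}
Let $V$ be even, and let $v$ satisfy (A1)-(A4). Then there is an even $w\in C_c^\infty(\R^3)$ such that $\frac{d}{dt}\cE(v+tw)|_{t=0}<0$. In particular, for $N=2$, no even critical point of $\cE$ has an odd HOMO.
\end{corollary}

\begin{remark}
The following formal computation, which the proofs do not use, shows the term responsible. Write $W=W_{mN}$ and $c=\varepsilon_N-\varepsilon_m$. Far from the nuclei, the main source in the equation for $\psi_m$ is $W\varphi_N$. Since
$$
(h-\varepsilon_m)(W\varphi_N)=cW\varphi_N-2\nabla W\cdot\nabla\varphi_N+4\pi\varphi_m\varphi_N^2,
$$
one expects $\psi_m\approx c^{-1}W\varphi_N+2c^{-2}\nabla W\cdot\nabla\varphi_N$. The first term vanishes on $P$. The second equals $2c^{-2}\partial_3W\,\partial_3\varphi_N$ there, which is exponentially larger than $\varphi_m$. The Krieger-Li-Iafrate approximation~\cite{KLI} drops the orbital shifts and does not see this term.
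\end{remark}

For some molecules, a symmetric minimizer would necessarily have an odd HOMO. This gives a non-existence theorem with no hypothesis on the orbitals.

\begin{theorem}[The OEP problem is not well posed]\label{thm:dimers}
Let $N=2$, $\nu\in\{1,2\}$, $Z\ge\nu$, $e_3=(0,0,1)$, and
$$
V(x)=-\frac{Z}{|x-de_3|}-\frac{Z}{|x+de_3|}.
$$
There is $d_0>0$ such that, for all $d\ge d_0$,
\begin{enumerate}
\item the infimum of $\cE$ over the even potentials in $\cV_2$ is finite and is not attained;
\item problem~\eqref{eq:OEPmin} has no minimizer with an even density. Thus it has either no minimizer, or several minimizers with different densities.
\end{enumerate}
\end{theorem}

The case $\nu=Z=2$ is the helium dimer. The case $\nu=Z=1$ is the triplet hydrogen molecule.

\begin{remark}
We do not exclude minimizers of~\eqref{eq:OEPmin} that break the mirror symmetry. We also do not treat Kohn-Sham potentials with $\varepsilon_N=\varepsilon_{N+1}$, or with no limit at infinity in the sense of~\eqref{eq:V}. The obstruction lies in the exponential tails of the orbitals, so it does not call into question the accuracy of computed OEP energies.
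\end{remark}

\section{Decay and positivity at infinity}
\label{sec:decay}

Theorem~\ref{thm:equation} requires matching upper and lower exponential bounds for potentials that are small at infinity only in local mean. We use exponential weights in the manner of Agmon~\cite{Agmon}. The starting point is a perturbative description of the resolvent.

\begin{lemma}[Resolvent of a small potential]\label{lem:resolvent}
Let $0\le a<k$ and $L>0$. There are $\eta,c>0$ such that, if $\|u\|_*\le\eta$, then $G:=(-\Delta+u+k^2)^{-1}:L^2\to H^2$ exists and has the following properties for $f\in L^2$:
\begin{enumerate}
\item if $\Phi$ is $a$-Lipschitz and $\|e^\Phi f\|_*<\infty$, then $e^\Phi Gf$ is bounded;
\item if $f\ge0$, then $Gf(x)\ge c\int_{B(x,L)}f$ for all $x\in\R^3$.
\end{enumerate}
\end{lemma}

In the rest of this section, $v\in\cV$. The lemma applies to $u=v\mathbf 1_{\{|x|>r\}}$ for $r$ large enough. If $g\in H^2$ solves $(h+k^2)g=f$, then
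\begin{equation}\label{eq:representation}
g=G\big(f-\mathbf 1_{\{|x|\le r\}}vg\big),
\end{equation}
and the second source is a compactly supported $L^2$ function. Taking $\Phi(x)=a|x|$ gives
\begin{equation}\label{eq:upper}
|g(x)|\le C_ae^{-a|x|}\qquad\mbox{whenever }0\le a<\min(k,-\beta(f)).
\end{equation}
In particular, $|\varphi_i(x)|\le C_ae^{-a|x|}$ for all $a<\kappa_i$.

Sharp lower bounds for positive ground states are classical~\cite{CS}. We need a version for eigenfunctions that are positive only in half of a sector.

\begin{lemma}[Averaged lower bound]\label{lem:average}
Let $\varphi\in H^2$ satisfy $h\varphi=-\kappa^2\varphi$ with $\kappa>0$. Assume that $\varphi>0$ in $\Gamma\cap\{x_3>0\}$, where $\Gamma$ is a sector with axis $\omega$. For every $\delta>0$, there is $L>0$ such that, for all large $s$,
$$
\int_{B(s\omega,L)\cap\{x_3>1\}}\varphi\ge e^{-(\kappa+\delta)s}.
$$
\end{lemma}

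\begin{definition}\label{def:positive}
Let $\Gamma$ be a sector with axis $\omega$, and let $\kappa>0$. A function $f\in L^2$ is {\em $\kappa$-positive in $\Gamma$} if $\beta(f)\le-\kappa$, $f\ge0$ in $\Gamma$, and for every $\delta>0$ there is $L>0$ such that $\int_{B(s\omega,L)}f\ge e^{-(\kappa+\delta)s}$ for all large $s$.
\end{definition}

Such a function may vanish on all of $P$. The next lemma shows that the response to it does not.

\begin{lemma}[Pointwise lower bound on the axis]\label{lem:axis}
Let $0<\kappa<k$, and let $g\in H^2$ solve $(h+k^2)g=f+\widetilde f$. Assume that $f$ is $\kappa$-positive in a sector $\Gamma$ with axis $\omega$, and that $\beta(\widetilde f)<-\kappa$. Then, for every $\delta>0$ and all large $s$,
$$
g(s\omega)\ge e^{-(\kappa+\delta)s}.
$$
\end{lemma}

\section{The exchange field near the mirror plane}
\label{sec:field}

We will apply Lemma~\ref{lem:axis} to the source $W_{mN}\varphi_N$. Both factors are odd, so their product can keep a constant sign across $P$. To show that it does, we check that $W_{mN}$ vanishes exactly to first order on part of the plane.

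\begin{lemma}[Sign of the exchange field]\label{lem:field}
Assume (A1)-(A3). Every sector contains a sector $\Gamma$ in which
$$
\tau\,x_3W_{mN}(x)\ge c\,x_3^2\,|x|^{-\ell-2},
$$
for some $\tau\in\{-1,1\}$, $c>0$ and integer $\ell\ge1$.
\end{lemma}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:EL}}

The gap persists for small $t$. Let $R_i$ be the inverse of $h-\varepsilon_i$ on $\Ran(1-\gamma)$, extended by zero on $\Ran(\gamma)$. By analytic perturbation theory,
$$
\dot\gamma=-\sum_{i=1}^N\big(|R_iw\varphi_i\rangle\langle\varphi_i|+|\varphi_i\rangle\langle R_iw\varphi_i|\big).
$$
Since $R_i$ is self-adjoint and $\psi_i=R_i(K+\vx)\varphi_i$,
$$
-\Tr(K\dot\gamma)-\int\vx\dot\rho=2\sum_{i=1}^N\langle R_iw\varphi_i,(K+\vx)\varphi_i\rangle=2\int wS[\vx].
$$
The first assertion follows from $\dot\cE_{\rm x}=-\nu\Tr(K\dot\gamma)$. Next, $\dot\cE=\nu\Tr(F\dot\gamma)$ with $F=-\Delta+V+\nu\rho*|\cdot|^{-1}-K$. The potential~\eqref{eq:scf} belongs to $\cV$, so it is a trial exchange potential by~\eqref{eq:sobolev}. It satisfies $F=h-K-\vx$. As $\Tr(h\dot\gamma)=0$, the second assertion follows. \qed

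\subsection{Proof of Proposition~\ref{prop:criterion}}

Let $\varphi$ be $\varphi_m$ or $\varphi_N$. By (A2), it has a definite parity in each $x_k$, $k\in J$. Let $I\subset J$ be the set of indices for which it is odd. On the functions that are odd in each $x_k$, $k\in I$, the operator $h$ is unitarily equivalent to the Dirichlet realization of $-\Delta+v$ on the connected open set
$$
\Omega_I:=\{x\in\R^3\;|\;x_k>0\mbox{ for all }k\in I\}.
$$
This operator has a negative eigenvalue, hence a ground state. The ground state is simple, and it is strictly positive in $\Omega_I$ by Harnack's inequality~\cite{Simon}. It is therefore even in $x_k$ for $k\in J\setminus I$, and it is a multiple of $\varphi$ by hypothesis. Up to a global sign, $\varphi$ thus has the sign of $\prod_{k\in I}x_k$ at every point.

Let $I_m$ and $I_N$ be the two index sets. We have $3\notin I_m$ and $3\in I_N$. Hence (A4) holds for a narrow sector with axis $(1,1,0)/\sqrt2$. Let $p$ be the product of the $x_k$ over the symmetric difference of $I_m$ and $I_N$. This polynomial is harmonic, and $p\,\varphi_m\varphi_N$ has a constant strict sign almost everywhere. This gives (A3).

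If $N=2$ and $\varphi_2$ is odd, then $m=1$, and (A2) holds because $\varepsilon_1$ is simple. The functions $\varphi_1$ and $\varphi_2$ are the lowest even and the lowest odd eigenfunction, so we can take $J=\{3\}$. \qed

\subsection{Proof of Lemma~\ref{lem:resolvent}}

Let $G_0=(-\Delta+k^2)^{-1}$, whose kernel is $e^{-k|x-y|}/(4\pi|x-y|)$. For $\eta$ small, \eqref{eq:sobolev} shows that the quadratic form $Q$ of $-\Delta+u+k^2$ is coercive on $H^1$, and that
\begin{equation}\label{eq:neumann}
Gf=\sum_{n\ge0}(-G_0u)^nG_0f
\end{equation}
converges in $H^2$, hence uniformly. Splitting $\R^3$ into unit cubes and using the Cauchy-Schwarz inequality on each of them, we get, for all $b>0$ and $x,z\in\R^3$,
\begin{equation}\label{eq:cubes}
\int\frac{e^{-b|x-y|}}{|z-y|}|f(y)|\,dy\le C_b\|f\|_*.
\end{equation}

Let $\Phi$ be $a$-Lipschitz. From $e^{\Phi(x)}\le e^{a|x-y|}e^{\Phi(y)}$ and~\eqref{eq:cubes} with $b=k-a$ and $z=x$, we obtain
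$$
\|e^\Phi G_0f\|_\infty\le C\|e^\Phi f\|_*,\qquad\|e^\Phi G_0(ug)\|_\infty\le C\eta\|e^\Phi g\|_\infty,
$$
where $C$ depends only on $k-a$. If $C\eta<1$, summing~\eqref{eq:neumann} proves the first assertion.

Now let $f\ge0$ and $g=Gf$. Testing the equation with $g_-=\max(-g,0)$ gives $-Q(g_-)=\int fg_-\ge0$, so $g_-=0$. Thus $G$ preserves positivity. To prove the second assertion at a point $x$, we may therefore assume that $f$ is supported in $B(x,L)$. Set $U=f*|\cdot|^{-1}$. The triangle inequality gives
$$
\frac1{|x'-y|\,|y-z|}\le\frac1{|x'-z|}\Big(\frac1{|x'-y|}+\frac1{|y-z|}\Big).
$$
Together with~\eqref{eq:cubes}, this yields $G_0(|u|U)\le C\eta U$ at every point $x'$. Since $0\le G_0f\le U/(4\pi)$, the $n$-th term of~\eqref{eq:neumann} is bounded in absolute value by $(C\eta)^nU/(4\pi)$. Moreover $G_0f(x)\ge e^{-kL}U(x)/(4\pi)$. For $\eta$ small enough, we conclude that
$$
4\pi\,Gf(x)\ge\Big(e^{-kL}-\frac{C\eta}{1-C\eta}\Big)U(x)\ge\frac{e^{-kL}}{2L}\int_{B(x,L)}f.
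$$
This is the second assertion. \qed

\subsection{Proof of Lemma~\ref{lem:average}}

We use a logarithmic test function, as in Moser's proof of Harnack's inequality~\cite{Moser}. By dilating and translating a fixed bump function, choose $\chi\in C_c^\infty(\{x_3>1\})$ with $\|\chi\|_{L^2}=1$ and $\|\nabla\chi\|_{L^2}\le\delta/8$. Take $L$ such that ${\rm supp}\,\chi\subset B(0,L)$, and set $\chi_s=\chi(\cdot-s\omega)$.

For large $s$, the ball $B(s\omega,L)$ lies in $\Gamma$. Since $\omega\in P$, the function $\varphi$ is then continuous and positive near ${\rm supp}\,\chi_s$, and $U=\log\varphi$ is of class $H^1$ there. Testing $(h+\kappa^2)\varphi=0$ with $\chi_s^2/\varphi$ gives
$$
\int\chi_s^2|\nabla U|^2=2\int\chi_s\nabla\chi_s\cdot\nabla U+\kappa^2+\int v\chi_s^2.
$$
The last integral tends to zero because $v\in\cV$. Hence $y_s=\|\chi_s\nabla U\|_{L^2}$ satisfies $y_s^2\le\delta y_s/4+\kappa^2+o(1)$, so that $y_s\le\kappa+\delta/2$ for large $s$. It follows that
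$$
\frac{d}{ds}\int\chi_s^2U=\int\chi_s^2\,\omega\cdot\nabla U\ge-y_s\ge-\kappa-\frac\delta2.
$$
Integrating in $s$ and applying Jensen's inequality, we find
$$
\|\chi\|_\infty^2\int_{B(s\omega,L)\cap\{x_3>1\}}\varphi\ge\int\chi_s^2\varphi\ge\exp\Big(\int\chi_s^2U\Big)\ge c\,e^{-(\kappa+\delta/2)s}.
$$
This implies the claim. \qed

\subsection{Proof of Lemma~\ref{lem:axis}}

We construct a weight showing that the sources outside $\Gamma$ are negligible on the axis. Choose $b$ with $\kappa<b<\min(k,-\beta(\widetilde f))$. Let $\Gamma_0=\{x\,|\,x\cdot\omega>|x|\cos\theta\}$ be the untruncated cone, and let $D(x)={\rm dist}(x,\R^3\setminus\Gamma_0)$. The function $D$ is $1$-Lipschitz, $D(x)\le|x|$, and $D(s\omega)=s\sin\theta$. Fix $\mu$ with $0<\mu<\kappa$ and $2\mu\le(b-\kappa)\sin\theta$, and set
$$
\Phi(x):=(\kappa-\mu)|x|+(b-\kappa)D(x).
$$
Then $\Phi$ is $b$-Lipschitz, and
$$
\Phi(x)\le b|x|\mbox{ on }\R^3,\qquad\Phi(x)=(\kappa-\mu)|x|\mbox{ outside }\Gamma_0,\qquad\Phi(s\omega)\ge(\kappa+\mu)s.
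$$

We may assume that $\delta<\mu$. Let $L$ be given by Definition~\ref{def:positive} for $\delta/2$. Choose $r$ so large that Lemma~\ref{lem:resolvent}, with $a=b$ and this $L$, applies to $u=v\mathbf 1_{\{|x|>r\}}$. By~\eqref{eq:representation},
$$
g=G(\mathbf 1_\Gamma f)+Gf_1,\qquad f_1:=\mathbf 1_{\R^3\setminus\Gamma}f+\widetilde f-\mathbf 1_{\{|x|\le r\}}vg.
$$
We have $\|e^\Phi f_1\|_*<\infty$. For the first term of $f_1$, this holds because $\beta(f)\le-\kappa$ and $\Gamma_0\setminus\Gamma$ is bounded. For the second, it holds because $\beta(\widetilde f)<-b$. The third has compact support. Since $\mathbf 1_\Gamma f\ge0$ and $B(s\omega,L)\subset\Gamma$ for large $s$, the two assertions of Lemma~\ref{lem:resolvent} give
$$
g(s\omega)\ge c\,e^{-(\kappa+\delta/2)s}-Ce^{-(\kappa+\mu)s}.
$$
The right-hand side exceeds $e^{-(\kappa+\delta)s}$ for large $s$. \qed

\subsection{Proof of Lemma~\ref{lem:field}}

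The function $\sigma=\varphi_m\varphi_N$ is odd, and it decays exponentially by~\eqref{eq:upper}. In particular, $W=W_{mN}$ is odd and of class $C^1$. By (A3), there is a least degree $\ell$ for which some homogeneous harmonic polynomial has a non-zero integral against $\sigma$. As $\sigma$ is odd, $\ell\ge1$.

We use the multipole expansion. The term of degree $n$ in the Taylor series of $y\mapsto|x-y|^{-1}$ at $y=0$ is
$$
\frac{4\pi}{2n+1}\,|x|^{-2n-1}\sum_jp_{nj}(x)p_{nj}(y),
$$
where $(p_{nj})_j$ is a basis of the homogeneous harmonic polynomials of degree $n$, orthonormal on the unit sphere. For $|y|\le|x|/2$, the $x$-gradient of the remainder after degree $\ell$ is $O(|y|^{\ell+1}|x|^{-\ell-3})$. The region $|y|>|x|/2$ contributes exponentially small terms, since $|x-y|^{-2}$ is locally integrable. Therefore
\begin{equation}\label{eq:multipole}
\nabla W(x)=\nabla\Big(\frac{Y(x)}{|x|^{2\ell+1}}\Big)+O(|x|^{-\ell-3}),
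\end{equation}
where $Y$ is a non-zero, odd, homogeneous harmonic polynomial of degree $\ell$.

Let $x_3^nq(x_1,x_2)$ be the non-zero term of $Y$ of lowest order in $x_3$. The integer $n$ is odd. If $n\ge3$, the term of lowest order in $\Delta Y$ would be $n(n-1)x_3^{n-2}q\ne0$. Hence $n=1$, and on $P$ the $x_3$-derivative of $Y/|x|^{2\ell+1}$ equals $q/|x|^{2\ell+1}$.

The homogeneous polynomial $q$ has finitely many zeros on the unit circle. We can thus choose a unit vector $\omega\in P$ with $q(\omega)\ne0$, arbitrarily close to the axis of the given sector. Let $\tau$ be the sign of $q(\omega)$. By homogeneity, continuity and~\eqref{eq:multipole}, the given sector contains a sector with axis $\omega$, angle $\theta$ and radius $R$ in which
$$
\tau\,\partial_3W(x)\ge c\,|x|^{-\ell-2}.
$$
Let $\Gamma$ be obtained from it by replacing $R$ with $2R$. Take $x\in\Gamma$ and a point $y$ on the segment from $(x_1,x_2,0)$ to $x$. Then $|y|\le|x|$ and $y\cdot\omega=x\cdot\omega>|x|\cos\theta>R$. So $y$ lies in the sector of radius $R$, and $\tau\partial_3W(y)\ge c|x|^{-\ell-2}$. Since $W=0$ on $P$, integrating along the segment proves the lemma. \qed

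\subsection{Proof of Theorem~\ref{thm:equation}}

\subsubsection{Choice of the direction}

By (A4) and Lemma~\ref{lem:field}, there is a sector $\Gamma$ in which both (A4) and the inequality of Lemma~\ref{lem:field} hold. Let $\omega$ be its axis. The sets $\Gamma$ and $\Gamma\cap\{x_3>0\}$ are connected. Changing the signs of the orbitals, which does not affect $S[\vx]$, and changing $\tau$ accordingly, we may assume that
$$
\varphi_m>0\mbox{ in }\Gamma,\qquad x_3\varphi_N>0\mbox{ in }\Gamma\setminus P.
$$

By~\eqref{eq:upper} and Lemma~\ref{lem:average}, $\varphi_m$ is $\kappa_m$-positive in $\Gamma$. Since $(h+\kappa_m^2+1)\varphi_m=\varphi_m$, Lemma~\ref{lem:axis} gives, for every $\delta>0$ and all large $s$,
\begin{equation}\label{eq:lowphi}
\varphi_m(s\omega)\ge e^{-(\kappa_m+\delta)s}.
\end{equation}

Now let $f:=\tau W_{mN}\varphi_N$. It satisfies $\beta(f)\le-\kappa_N$ and $f\ge0$ in $\Gamma$. In $\Gamma\cap\{x_3>1\}$, we also have $f\ge c|x|^{-\ell-2}\varphi_N$. A polynomial factor does not change an exponential rate, so Lemma~\ref{lem:average} shows that $f$ is $\kappa_N$-positive in $\Gamma$.

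\subsubsection{The shifts of the even orbitals}

Let $\vx$ be a trial exchange potential with $\beta(\vx)<\kappa_m-\kappa_N$. The operators $h$, $\gamma$ and $K$ commute with the reflection, so $S[\overline{\vx}]=\overline{S[\vx]}$. As $S$ is affine, replacing $\vx$ by its even part does not change $S[\vx]$ on $P$. It does not increase $\beta(\vx)$ either. We therefore assume that $\vx$ is even.

Let $\varphi_i$ be an even occupied orbital, and set $c_{ij}=\langle\varphi_j,(K+\vx)\varphi_i\rangle$. By parity, $c_{iN}=0$. Equation~\eqref{eq:shift} becomes
\begin{equation}\label{eq:split}
(h+\kappa_i^2)\psi_i=W_{iN}\varphi_N+\widetilde f_i,\qquad\widetilde f_i:=\sum_{j<N}(W_{ij}-c_{ij})\varphi_j+\vx\varphi_i.
\end{equation}
The $W_{ij}$ are bounded and $\kappa_i\ge\kappa_m$. The pointwise bounds on the orbitals and (A2) therefore give
\begin{equation}\label{eq:rest}
\beta(\widetilde f_i)\le\max\big(-\kappa_{N-1},\,\beta(\vx)-\kappa_m\big)<-\kappa_N.
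\end{equation}
This is the only place where the size of $\vx$ matters. Applying~\eqref{eq:upper} to $\varphi_i$ and to~\eqref{eq:split}, we obtain, for every $\delta>0$,
\begin{equation}\label{eq:upprod}
|\varphi_i\psi_i|(x)\le C_\delta\,e^{-(\kappa_i+\kappa_N-\delta)|x|}.
\end{equation}
For $i=m$, equation~\eqref{eq:split} reads $(h+\kappa_m^2)(\tau\psi_m)=f+\tau\widetilde f_m$. By~\eqref{eq:rest}, Lemma~\ref{lem:axis} applies with $\kappa=\kappa_N$ and $k=\kappa_m$. For every $\delta>0$ and all large $s$, it gives
\begin{equation}\label{eq:lowpsi}
\tau\psi_m(s\omega)\ge e^{-(\kappa_N+\delta)s}.
\end{equation}

\subsubsection{The residual on the plane}

The odd orbitals vanish on $P$ and their shifts are continuous. Hence
$$
S[\vx](s\omega)=(\varphi_m\psi_m)(s\omega)+\sum_{i<m,\ \varphi_i\text{ even}}(\varphi_i\psi_i)(s\omega).
$$
By~\eqref{eq:lowphi}, \eqref{eq:upprod} and~\eqref{eq:lowpsi}, the first term has absolute value $e^{-(\kappa_m+\kappa_N+o(1))s}$. In the sum, $\kappa_i>\kappa_m$ by (A2), so~\eqref{eq:upprod} shows that each term is exponentially smaller than the first. This proves~\eqref{eq:rate}. In particular $S[\vx]\ne0$, which gives the remaining assertions. \qed

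\subsection{Proof of Corollary~\ref{cor:scf}}

The potential $\vx$ in~\eqref{eq:scf} is even and belongs to $\cV$, so $\beta(\vx)\le0<\kappa_m-\kappa_N$. By Theorem~\ref{thm:equation}, the continuous even function $S[\vx]$ is not identically zero. Choose an even $w\in C_c^\infty$ with $\int wS[\vx]<0$ and apply Lemma~\ref{lem:EL}. The case $N=2$ follows from Proposition~\ref{prop:criterion}. \qed

\subsection{Proof of Theorem~\ref{thm:dimers}}

\subsubsection{The separated-atom limit}

This step is a standard localization argument (compare~\cite{MS}). All limits are taken as $d\to\infty$. The two lowest distinct eigenvalues of $-\Delta-Z/|x|$ are $\lambda_1=-Z^2/4$ and $\lambda_2=-Z^2/16$. The normalized ground state $u$ is proportional to $e^{-Z|x|/2}$, and
$$
\iint\frac{u(x)^2u(y)^2}{|x-y|}\,dx\,dy=\frac{5Z}{16}.
$$
Let $u_\pm=u(\cdot\mp de_3)$, and let $\Pi$ be the orthogonal projector onto their span. This span has one even and one odd direction, and $\langle u_+,u_-\rangle\to0$.

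Choose smooth functions $\chi_\pm$ of $x_3/d$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=1$ on $\{\pm x_3\ge d/2\}$. The IMS localization formula gives
$$
-\Delta+V\ge\sum_\pm\chi_\pm\Big(-\Delta-\frac Z{|x\mp de_3|}\Big)\chi_\pm-O(1/d).
$$
Each operator in parentheses is at least $\lambda_2-(\lambda_2-\lambda_1)|u_\pm\rangle\langle u_\pm|$, and $\|\chi_\pm u_\pm-u_\pm\|_{L^2}\to0$. Therefore
\begin{equation}\label{eq:IMS}
-\Delta+V\ge\lambda_2-(\lambda_2-\lambda_1)\Pi-o(1).
\end{equation}
On $\Ran(\Pi)$, the Rayleigh quotient of $-\Delta+V$ is $\lambda_1+o(1)$. For the potential $v=V$, the min-max principle thus gives $\varepsilon_1,\varepsilon_2=\lambda_1+o(1)$ and $\varepsilon_3\ge\lambda_2-o(1)$. So $V$ is an even element of $\cV_2$ for large $d$.

Taking the trace of~\eqref{eq:IMS} against $\gamma_V$ shows that $\Tr(\Pi\gamma_V)\to2$. Hence $\gamma_V-\Pi\to0$ in Hilbert-Schmidt norm, and also in trace norm since its rank is at most four. Both projectors have bounded kinetic energy. By Hardy's inequality, their Hartree potentials are bounded in $L^\infty$, and their kernels divided by $|x-y|$ are bounded in $L^2(\R^6)$. Their direct and exchange energies thus differ by $o(1)$. Evaluating these energies for $\Pi$, we obtain
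\begin{equation}\label{eq:trial}
\cE(V)=2\nu\lambda_1+\nu(\nu-1)\frac{5Z}{16}+o(1).
\end{equation}

\subsubsection{Even potentials}

Since $\gamma(x,y)^2\le\rho(x)\rho(y)$ and $\nu\ge1$, the sum of the last two terms in~\eqref{eq:energy} is non-negative. In particular, $\cE$ is bounded from below.

Let $v\in\cV_2$ be even, and suppose that $\varphi_2$ is even. Then $\Tr(\Pi\gamma_v)\le1$, and~\eqref{eq:IMS} gives $\cE(v)\ge\nu(\lambda_1+\lambda_2)-o(1)$, uniformly in $v$. By~\eqref{eq:trial},
$$
\cE(v)-\cE(V)\ge\frac{\nu Z}{16}\big(3Z-5(\nu-1)\big)-o(1).
$$
As $Z\ge\nu$ and $\nu\in\{1,2\}$, the right-hand side is positive for all $d$ larger than some $d_0$. For such $d$, a minimizer among even potentials must have $\varphi_2$ odd. By Proposition~\ref{prop:criterion} and Corollary~\ref{cor:scf}, an even perturbation then lowers its energy. This contradiction proves the first assertion.

\subsubsection{Even densities}

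Suppose that $v\in\cV_2$ minimizes~\eqref{eq:OEPmin} and has an even density. We show that $v$ is even by the Hohenberg-Kohn argument. The projector $\gamma_{\bar v}$ is the reflection of $\gamma_v$, so it has the same density and the same kinetic energy. Hence $\Tr(h\gamma_{\bar v})=\Tr(h\gamma_v)$, and the gap forces $\gamma_{\bar v}=\gamma_v$.

Multiplication by $w=v-\bar v$ therefore maps the two-dimensional space $\Ran(\gamma_v)$ into itself. If $q$ is the characteristic polynomial of this map, then $q(w)\varphi_1=0$. As $\varphi_1>0$, the function $w$ takes at most two values almost everywhere. It also agrees almost everywhere with the continuous function $(w\varphi_1)/\varphi_1$, so it is constant. Being odd, it is zero. Thus $v$ is even, which contradicts the first assertion.

Finally, $\cE(\bar v)=\cE(v)$ because $V$ is even. If~\eqref{eq:OEPmin} has a minimizer, its reflection is therefore a second minimizer, with a different density. \qed

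\appendix

\section{Table of notation}
\label{sec:notation}

\begin{center}
\begin{tabular}{|c|l|c|}
\hline
\textbf{Symbol} & \textbf{Description} & \textbf{Defined in} \\ \hline
$\|f\|_*$, $\beta(f)$ & Uniformly local $L^2$ norm, growth exponent & \eqref{eq:beta} \\
$\cV$, $\cV_N$ & Potentials, admissible potentials & \eqref{eq:V}, \eqref{eq:VN} \\
$\varphi_i$, $\kappa_i$ & Occupied orbitals, decay rates & \eqref{eq:orbitals} \\
$\gamma$, $\rho$ & Occupied projector, density per spin & \eqref{eq:orbitals} \\
$\cE$, $\nu$ & OEP energy, electrons per orbital & \eqref{eq:energy} \\ \hline
$K$, $W_{ij}$ & Exchange operator, exchange fields & \eqref{eq:W} \\
$\psi_i$ & Orbital shifts & \eqref{eq:shift} \\
$S[\vx]$ & Residual of the OEP equation & \eqref{eq:OEP} \\ \hline
$P$, $\bar f$ & Mirror plane, reflection of $f$ & Section~\ref{sec:main} \\
$m$ & Index of the highest even occupied orbital & Section~\ref{sec:main} \\
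$\Gamma$, $\omega$ & Sector and its axis & \eqref{eq:sector} \\ \hline
\end{tabular}
\end{center}

\end{document}
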